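\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Complete variational formulation of ideal fluid flows\\ with two gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Eulerian action of gauge type is shown to describe every smooth flow of an ideal fluid, and nothing else. Kambe (2008) accounted for helicity by a Lagrangian bilinear in a vector potential $\bA$ and the vorticity. That action has extremals violating Euler's equation, and it excludes baroclinic flows. When the vorticity is replaced by the curl of a second potential $\bC$, as in magnetohydrodynamics, the extremals satisfy Euler's equation with $\bv=\nabla\phi+s\nabla\psi+\rho^{-1}(\nabla\times\bC)\times(\nabla\times\bA)$. The main result is the global converse. Every smooth adiabatic flow, in Euclidean space or on any compact oriented three-manifold, is an extremal. The four potentials are smooth and single-valued, except that $\phi$ is allowed periods for a homentropic potential flow with circulation on a closed manifold. This exception cannot be removed in general. If the vorticity has compact support in Euclidean space, so do $\bA$ and $\bC$. The proof rests on a construction of particle relabelings. It also shows that every exact divergence-free field on a closed three-manifold is a single Lie bracket of two such fields.
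\end{abstract}

\noindent{\it Key words:} Gauge principle, Variational formulation, Ideal fluid, Helicity, Relabeling symmetry, Lie bracket

\section{Introduction}

An action principle should be equivalent to the laws of motion that it is meant to express. This is a double requirement: each extremal must be a physical motion, and each physical motion must be an extremal. For an ideal fluid in the Eulerian description the second requirement, called {\it completeness}, is the difficult one. The velocity is expressed by potentials, and the topology of the flow may prevent their existence.

Kambe (2008) approached the problem from the gauge principle. To the Lagrangians of kinetic energy, internal energy, mass and entropy he added
\[
\Lambda_A=\int_M\langle \bA,E_W[\bom]\rangle\,\dd^3\bx,\qquad
E_W[\bom]=\partial_t\bom+\nabla\times(\bom\times\bv),
\]
where $\bom=\nabla\times\bv$. This term of Chern--Simons type supplies helicity without the use of particle labels as field variables. We shall see in \S2, however, that the resulting action meets neither of the two requirements. The present paper is concerned with the Lagrangian
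\begin{equation}
\Lambda_{AC}=\int_M\langle \bA,E_W[\bOm]\rangle\,\dd^3\bx,\qquad \bOm=\nabla\times\bC, \label{LAC0}
\end{equation}
in which $\bC$ is an independent gauge potential. We prove that it meets both requirements globally, with no condition on the helicity, on the linking of vortex lines or on the zeros of the vorticity (Theorem~\ref{T1}).

The classical representation $\bv=\nabla\phi+\alpha\nabla\beta$ of Clebsch (1859), taken up by Seliger \& Whitham (1968), is incomplete. It gives zero helicity (Bretherton 1970), and it generically fails near a zero of the vorticity (Graham \& Henyey 2000). Lin (1963) used three particle labels with three multipliers. Yoshida (2009) showed that two pairs of scalars suffice in a Euclidean domain, and used three when boundary values are to be controlled. Fukagawa \& Fujitani (2010) interpreted such pairs as fixing the ends of the path lines.

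A different line of work uses frozen-in solenoidal fields. A velocity term bilinear in two such fields, one of them the magnetic field, was introduced in magnetohydrodynamics by Zakharov \& Kuznetsov (1970); see also Vladimirov \& Moffatt (1995) and Kats (2004). Kambe (2013) likewise returned to the rotational part of the velocity with auxiliary frozen-in fields. Thus no novelty is claimed for the form (\ref{LAC0}), or for the derivation of Euler's equation from it. What is new, to our knowledge, is its global completeness. This is easy if the lines of $\nabla\times\bA$ are allowed to leave the domain. In a periodic box, or with localized potentials, the lines recur, and each closed line imposes a condition (\S4).

The question has an algebraic counterpart. Exact divergence-free vector fields form a Lie algebra in which each element is a finite sum of brackets (Lichnerowicz 1974). The proof by Janssens, Ryvkin \& Vizman (2024) needs at most $\binom n2(n+1)^2$ brackets in dimension $n$, that is, 48 for $n=3$. Zeng (2026) proved that any vector field on a closed manifold is one bracket, but with no condition on the divergence of the factors. Completeness of (\ref{LAC0}) requires one bracket with both factors exact and divergence-free. This is obtained in Theorem~\ref{T3}.

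The variations are carried out in \S3, and completeness is reduced in \S4 to a problem at the initial time. That problem is solved in \S5 and \S6. Consequences and an example are given in \S7. The appendix states the standard theorems which are used.

\section{Flow fields and the Lagrangian $\Lambda_A$}

\subsection{Covariant derivative}

The domain $M$ is either the Euclidean space $E^3$ or a compact connected oriented Riemannian three-manifold, possibly with boundary. It is called {\it closed} if it is compact without boundary; the periodic box is an example. All fields are $C^\infty$. The one-forms corresponding to $\bv,\bA,\bC$ are written $\V,A,C$, and $\mu=\rho\,\dd^3\bx$ is the mass form, with $\rho>0$. Interior product and Lie derivative are denoted by $i$ and $\Ld$.

The covariant derivative along the motion is
\[
\DD=\partial_t+\Ld_{\bv}.
\]
It commutes with $\dd$, obeys Leibniz's rule, and is the convective derivative on scalars. If $\bB=\nabla\times\bA$, then $\dd A=i_{\bB}\dd^3\bx$, and $\DD\,\dd A$ corresponds in the same way to $E_W[\bB]$.

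The internal energy $\epsilon(\rho,s)$ defines pressure, temperature and enthalpy by $\dd\epsilon=T\dd s+p\,\dd\rho/\rho^2$ and $h=\epsilon+p/\rho$. The equations of continuity, entropy and motion are
\begin{equation}
\DD\mu=0,\qquad \DD s=0,\qquad \DD\V=\dd(\half v^2-h)+T\,\dd s. \label{Euler}
\end{equation}
By a {\it flow} we mean a solution of (\ref{Euler}) on $M\times[t_0,t_1]$, with $\bv$ tangent to the boundary, whose particle paths define diffeomorphisms $\varphi_t$ of $M$ with $\varphi_{t_0}=\mathrm{id}$. The last condition is automatic for compact $M$.

\subsection{Lagrangian of translation symmetry}

As in Kambe (2008), we begin with
\[
\Lambda_0=\int_M\big(\half v^2-\epsilon-\DD\phi-s\,\DD\psi\big)\,\mu .
\]
An {\it extremal} is a set of fields at which the action is stationary under all variations with compact support in the interior of space-time. For any additional term not containing $\rho,s,\phi,\psi$, the variations of these four fields give
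\begin{equation}
\DD\mu=0,\qquad \DD s=0,\qquad \DD\psi=-T,\qquad \DD\phi+s\,\DD\psi=\half v^2-h. \label{four}
\end{equation}

We shall need one identity. Define the vector field $X$ by
\begin{equation}
i_X\mu=\dd A,\qquad\text{that is,}\qquad X=\bB/\rho. \label{defX}
\end{equation}
Then $\dd A\wedge\eta=\eta(X)\mu$ for each one-form $\eta$. Cartan's formula and an integration by parts therefore give
\begin{equation}
\int_M \dd A\wedge\Ld_{\delta\bv}\,\eta=-\int_M(i_X\dd\eta)(\delta\bv)\,\mu. \label{ident}
\end{equation}

\subsection{Extremals with $\Lambda_A$}

Up to a surface term, $\Lambda_A=\int\dd A\wedge\DD\V$. The variations of $\bA$ and $\bv$ in the action of $\Lambda_0+\Lambda_A$ give, by (\ref{ident}),
\begin{equation}
E_W[\bom]=0,\qquad \rho(\bv-\nabla\phi-s\nabla\psi)=E_W[\bB]+\bom\times\bB, \label{Kambe}
\end{equation}
in agreement with \S7 and \S8.1 of Kambe (2008). On the other hand (\ref{Euler}) implies $\DD\,\dd\V=\dd T\wedge\dd s$. Hence no flow with $\nabla T\times\nabla s\neq0$ is an extremal.

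There are also extremals which are not flows. Take cylindrical coordinates $(r,\theta,z)$, a uniform $s$ and a constant $\varpi\ne0$, and put
\[
\bv=\varpi r\,\be_\theta,\qquad h=h_0-\half\varpi^2r^2,\qquad
\bA=-t\varpi\Big(\int_0^r\rho\,r'\dd r'\Big)\be_z,
\]
\[
\psi=-tT,\qquad \phi+s\psi=t(\varpi^2r^2-h_0).
\]
The second relation defines $\rho(r)$ in a cylinder around the axis if $\partial p/\partial\rho>0$. The equations (\ref{four}) and $E_W[\bom]=0$ are satisfied. Since $\bB=t\rho\bv$, we have
\[
E_W[\bB]=\rho\bv,\qquad \bom\times\bB=-2t\rho\varpi^2r\,\be_r=-\rho\nabla(\phi+s\psi),
\]
so that the second equation of (\ref{Kambe}) holds too. But the acceleration is $-\varpi^2r\,\be_r$, whereas the pressure force is $-\nabla h=+\varpi^2r\,\be_r$. Thus this extremal violates Euler's equation.\footnote{In \S7 of Kambe (2008) the last equation of (\ref{four}) has an extra term $-\bv\cdot E_W[\bB]/\rho$ on its right side, which does not arise when $\bA$ is held fixed. If it is retained, the same formulas with $h=h_0-\frac32\varpi^2r^2$ give a counterexample.}

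\section{Variational principle: Two gauge fields}

\subsection{Action principle}

We take as the action
\begin{equation}
I=\int_{t_0}^{t_1}(\Lambda_0+\Lambda_{AC})\,\dd t,\qquad \Lambda_{AC}=\int_M\dd A\wedge\DD C, \label{action}
\end{equation}
which agrees with (\ref{LAC0}) up to a surface term. The independent fields are $\bv,\rho,s,\phi,\psi,A,C$. The term $\Lambda_{AC}$ does not involve the metric. Apart from surface terms, it is invariant under the gauge transformations $A\to A+\dd\chi$ and $C\to C+\dd\chi'$.

\subsection{Outcomes of variations}

In addition to (\ref{four}), we obtain with the help of (\ref{ident})
\begin{align}
\delta A,\ \delta C:&\qquad \DD\,\dd C=0,\qquad \DD\,\dd A=0, \label{frozen}\\
\delta\bv:&\qquad \V=\dd\phi+s\,\dd\psi+i_X\dd C. \label{vel}
\end{align}
In vector notation, (\ref{vel}) reads $\bv=\nabla\phi+s\nabla\psi+\bw$ with $\bw=\rho^{-1}\bOm\times\bB$.

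Suppose that (\ref{four}) and (\ref{frozen}) hold. Applying $\DD$ to (\ref{defX}) gives $\partial_tX+[\bv,X]=0$, and so $\DD(i_X\dd C)=0$. Since $\DD\phi=\half v^2-h+sT$, it follows that
\begin{equation}
\DD(\dd\phi+s\,\dd\psi+i_X\dd C)=\dd(\half v^2-h)+T\,\dd s. \label{key}
\end{equation}
Together with (\ref{vel}), this is Euler's equation. We have proved the first part of the following theorem. The other parts are proved in \S\S4--6.

\begin{theorem}\label{T1}
{\rm(i)} Every extremal of {\rm(\ref{action})} satisfies {\rm(\ref{Euler})}.

{\rm(ii)} Every flow is given by an extremal whose potentials $\phi,\psi,A,C$ are smooth and single-valued on $M\times[t_0,t_1]$, with one possible exception: $M$ is closed, $s$ is uniform, and $\V$ is closed but not exact at $t_0$. In that case the flow is given by an extremal with $A=C=0$ and a multi-valued $\phi$ with constant periods.

{\rm(iii)} If $M=E^3$ and the vorticity has compact support at $t_0$, then $A$ and $C$ can be taken with compact support at all times.
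\end{theorem}

\section{Equations in $\ba$-space}

\subsection{Reduction to the initial time}

Let $\bx=\varphi_t(\ba)$, and denote the pull-back of a form to the space of particles by a subscript $a$. Under this pull-back $\DD$ becomes $\partial_t$. Hence
\[
\Lambda_{AC}=\int\dd A_a\wedge\partial_tC_a ,
\]
which does not involve the particle positions. In contrast, $\Lambda_A=\int\dd A_a\wedge\partial_t\V_a$ contains the acceleration. It reduces to a time derivative only after the vorticity equation has been used. This is the origin of the extremal found in \S2.3.

Now let a flow be given, and suppose that (\ref{vel}) holds at $t=t_0$ for some initial potentials. Extend them by integrating
\[
\DD A=0,\qquad \DD C=0,\qquad \DD\psi=-T,\qquad \DD\phi=\half v^2-h+sT
\]
along the particle paths. Then (\ref{four}) and (\ref{frozen}) hold. By (\ref{Euler}) and (\ref{key}), the difference of the two sides of (\ref{vel}) is annihilated by $\DD$, so it remains zero. Thus we have an extremal. The supports of $A$ and $C$ move with the fluid. If $\phi$ has periods they are constant, because $\DD\phi$ is single-valued.

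It remains to solve, at one instant and for a given $\mu$, the equation
\begin{equation}
u=\Rep(\phi,A,C):=\dd\phi+i_X\dd C,\qquad i_X\mu=\dd A, \label{rep}
\end{equation}
where $u=\V-s\,\dd\psi$.

\subsection{Open and closed field lines}

For fixed $A$, the equation is linear. Since $\Ld_XC=i_X\dd C+\dd(i_XC)$, it is equivalent to $u=\dd\phi'+\Ld_XC$.

In $E^3$ one can choose $A=x\,\dd y$. In the coordinates $x$, $y$, $\zeta=\int_0^z\rho\,\dd z$ we then have $X=\partial_\zeta$. A solution is obtained by taking for $C$ the integral of $u$ from $0$ to $\zeta$, component by component. This proves Theorem~\ref{T1}(ii) for $E^3$, but the potentials are not localized.

If $X$ has a closed line, (\ref{rep}) requires the circulation of $u$ around it to vanish. There may be infinitely many such conditions, and they are not the only ones. The field $X$ must therefore be adapted to $u$. We shall do this by a relabeling of the particles.

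\section{Relabeling transformations}

Let $N$ be a connected oriented three-manifold without boundary, with a positive volume form $\mu$. A {\it relabeling} is a diffeomorphism of $N$ which preserves $\mu$ and is the identity outside a compact set.

\begin{theorem}\label{T2}
Let $X$ be a nowhere vanishing vector field on $N$ with $\Ld_X\mu=0$, and assume that some compact set meets every line of $X$. Let $u$ be a one-form with compact support such that $\dd u$ is not identically zero.

{\rm(a)} There are a relabeling $g$ and compactly supported $\phi$, $C$ such that
\[
g^*u=\dd\phi+i_X\dd C .
\]

{\rm(b)} The relabeling can be chosen so that every compactly supported one-form is equal to $\dd\phi'+i_X\dd C'+\Ld_Z(g^*u)$ for some compactly supported $\phi'$, $C'$, $Z$ with $\Ld_Z\mu=0$.
\end{theorem}

The plan resembles Shoda's (1936) proof that a traceless matrix is a commutator: one conjugates the given element until its part commuting with a fixed element disappears. The use of transversal discs and local modifications goes back to the plugs of Wilson (1966).

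For compactly supported one-forms we write $\beta\equiv\beta'$ if $\beta-\beta'=\dd\phi+\Ld_XC$ with compactly supported $\phi$ and $C$. Part (a) asserts that $g^*u\equiv0$.

\subsection{Flow boxes}

Near each point there is a {\it straightening chart} $(x,y,z)$, in which
\[
X=\partial_z,\qquad \mu=\dd x\wedge\dd y\wedge\dd z .
\]
Indeed, one takes coordinates $x,y$ on a transversal surface in which $i_X\mu=\dd x\wedge\dd y$, and lets $z$ be the flow time of $X$.

\begin{lemma}\label{L1}
There are open round discs $S_1,\dots,S_m$ with disjoint closures, each centered at the origin in the plane $z=0$ of a straightening chart, such that every line of $X$ meets one of the concentric open discs $S'_j$ of half the radius.
\end{lemma}

\begin{proof}
Cover a compact set meeting all lines by finitely many cylinders $D\times(-\delta,\delta)$, each with its closure in a straightening chart, where $D$ is a closed disc. Treat the cylinders in turn.

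The closed discs already chosen are disjoint and transversal to $X$. Hence, for $P\in D$, the segment $\{P\}\times(-\delta,\delta)$ has a point outside their union. A small horizontal closed disc centered at this point also avoids the union, and does so at all nearby heights. Finitely many of the half-size discs have projections covering $D$. Place the corresponding discs at distinct heights and add them to the collection. Every line through the cylinder now meets a half-size disc. Finally, translate the coordinates for each disc.
\end{proof}

For small $\ell>0$ the boxes $Q_j=S_j\times(0,\ell)$ have disjoint closures. Put $Q'_j=S'_j\times(0,\ell)$.

\begin{lemma}\label{L2}
For sufficiently small $\ell$ there are a relabeling $e$ and a constant $\kappa>0$ such that $\dd(e^*u)=\kappa^2\,\dd x\wedge\dd y$ in every $Q_j$.
\end{lemma}

\begin{proof}
Define $W$ by $i_W\mu=\dd u$. It preserves $\mu$ and is nonzero at some point. In a straightening chart $(x',y',z')$ for $W$ there, $\dd u=\dd x'\wedge\dd y'$.

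Enclose the closed discs $\bar S_j$ in the interiors of thin disjoint closed ellipsoids $E_j$, and map $E_j$ into the primed chart by
\[
e_j(x,y,z)=(x'_j+\kappa x,\ \kappa y,\ \kappa^{-2}z),
\]
with small distinct constants $x'_j$. Choose $\kappa$ small, and then make the ellipsoids thinner, so that the images are disjoint and lie in that chart. Each $e_j$ preserves $\mu$, and $e_j^*\dd u=\kappa^2\dd x\wedge\dd y$. Take $\ell$ so small that $\bar Q_j$ lies in the interior of $E_j$.

By the disc theorem (A1), the $e_j$ extend to one compactly supported diffeomorphism $\tilde e$ of $N$. The form $\tilde e^*\mu-\mu$ has zero integral, and it has compact support in the connected manifold $N\setminus\bigcup\bar Q_j$. Moser's theorem (A2) gives a diffeomorphism $e'$, compactly supported in this manifold, with $e'^*\tilde e^*\mu=\mu$. Take $e=\tilde e\circ e'$.
\end{proof}

Let $\beta$ be a one-form with compact support in a box $Q=S\times(0,\ell)$. Integrating its three components over $0<z<\ell$ gives the {\it column integral}
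\[
\bar\beta=\gamma+f\,\dd z,
\]
where $\gamma$ is a one-form and $f$ a function, both with compact support in $S$. We write $\bar\beta\sim\bar\beta'$ if $f=f'$ and $\dd\gamma=\dd\gamma'$. Note that $\overline{\dd\chi}\sim0$ for any function $\chi$ with compact support in $Q$.

\begin{lemma}\label{L3}
{\rm(a)} Every compactly supported one-form $\beta$ on $N$ satisfies $\beta\equiv\sum\beta_j$, where $\beta_j$ has compact support in $Q'_j$.

{\rm(b)} If $\beta$ has compact support in a box and $\bar\beta\sim0$, then $\beta\equiv0$.
\end{lemma}

\begin{proof}
(a) Let $\Phi_\tau$ be the local flow of $X$. Each point has a neighborhood which is carried into one of the $Q'_j$ by some $\Phi_{\tau_1}$. By a partition of unity we may assume that $\beta$ has compact support in such a neighborhood. The forms $\beta_\tau=(\Phi_\tau)_*\beta$ satisfy $\partial_\tau\beta_\tau=-\Ld_X\beta_\tau$. Hence
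\[
\beta-\beta_{\tau_1}=\Ld_X\int_0^{\tau_1}\beta_\tau\,\dd\tau .
\]

(b) By (A3), $\gamma=\dd k$ with $k$ compactly supported in $S$. Let $\nu(z)$ have compact support in $(0,\ell)$ and integral one. All three components of $\beta-\dd(k\nu)$ have zero integral in $z$. Their integrals from $0$ to $z$ therefore define a compactly supported $C$, and $\Ld_XC=\beta-\dd(k\nu)$.
\end{proof}

\subsection{Local relabeling}

Put $\alpha=x\,\dd y$. For a relabeling $g$ with compact support in $Q$, define
\[
J(g)=\overline{g^*\alpha-\alpha}.
\]
If $g$ and $g'$ have disjoint supports, then $J(g\circ g')=J(g)+J(g')$. The central point is that $J$ takes every value exactly, however small the box is.

\begin{lemma}\label{L4}
Let $\bar\beta=\gamma+f\,\dd z$ have compact support in the half-size disc $S'$. Then there is a relabeling $g$, with compact support in $Q$, such that $J(g)\sim\bar\beta$.

Moreover, for any $\bar\eta$ with compact support in $S'$, this $g$ is the member $\tau=0$ of a smooth family of relabelings $g^\tau$, supported in one compact subset of $Q$, with $J(g^\tau)\sim\bar\beta+\tau\bar\eta$ for small $|\tau|$.
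\end{lemma}

\begin{proof}
Divide $Q$ into five horizontal slabs of equal thickness. Fix a closed disc $S''\subset S$ and a function $b(x,y)$, supported in $S''$, which equals one on $S'$.

\medskip\noindent{\it Step 1: The component $f$.}
We use the first slab. Let $k(\zeta)$ have compact support in $(0,1)$, with $\int k\,\dd\zeta=0$ and $\int k'^2\dd\zeta=1$. Divide the $z$-interval of the slab into $n$ equal parts. On each part, with its affine coordinate $\zeta\in(0,1)$, put $k_1=n^{-1/2}k'(\zeta)$ and $k_2=n^{-1/2}k(\zeta)$. Extend these functions by zero. Then
\[
\int k_1\,\dd z=\int k_2\,\dd z=0,\qquad \int k_1\,\dd k_2=1,
\]
and $k_1,k_2$ tend uniformly to zero as $n\to\infty$. Define
\[
G(x,y,z)=\big(x+f(x,y)k_1(z),\ y+b(x,y)k_2(z),\ z\big).
\]
For large $n$, the derivative of each planar map $G(\cdot,\cdot,z)$ differs from the identity by less than $\half$. Thus $G$ is a diffeomorphism, supported over $S''$. Because $b=1$ near the support of $f$, its Jacobian is
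\[
1+f_xk_1+b_yk_2>0 .
\]
The map
\[
R(x,y,z)=\Big(x,\ y,\ z+f_x\int_0^zk_1+b_y\int_0^zk_2\Big)
\]
has the same Jacobian. It is a diffeomorphism with compact support in the slab, and it takes each vertical segment onto itself. Hence $g_{\rm I}=G\circ R^{-1}$ is a relabeling.

The $\dd z$-component of $J(g_{\rm I})$ is the line integral of $g_{\rm I}^*\alpha$ along a vertical segment. This equals the line integral of $G^*\alpha$, namely
\[
\int(x+fk_1)\,b\,\dd k_2=fb=f .
\]
Thus $J(g_{\rm I})=\gamma_{\rm I}+f\,\dd z$ for some $\gamma_{\rm I}$ supported in $S''$. Write
\[
\gamma-\gamma_{\rm I}=\gamma_1\,\dd x+\gamma_2\,\dd y .
\]
It remains to produce these two terms without changing $f$.

\medskip\noindent{\it Step 2: A loop of area-preserving maps.}
Consider the middle third of one of the other slabs, and call it $U$. For $F(x,y)$ with compact support in $S$, let $\Psi_F^\tau$ be the flow of $F_y\partial_x-F_x\partial_y$. For $a(z)$ with compact support in the $z$-interval of $U$, the map
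\[
\Psi_{F,a}(x,y,z)=\big(\Psi_F^{a(z)}(x,y),\,z\big)
\]
is a relabeling with compact support in $U$. It satisfies
\[
\Psi_{F,a}^*(\dd x\wedge\dd y)=\dd x\wedge\dd y+\dd a\wedge\dd F .
\]
Hence $\Psi_{F,a}^*\alpha-\alpha+F\,\dd a$ is closed. By (A3), it is the differential of a function with compact support in $U$.

Choose $F_1$ and $F_2$, compactly supported in $S$, such that $F_1=-\half x^2$ and $F_2=y$ near $S''$. Choose $c(z)\not\equiv0$ with compact support in the $z$-interval of $U$, and so small that, for $(x,y)$ near $S''$, the point $\Psi_{F_2}^{c(z)}(x,y)$ equals $(x+c(z),y)$ and stays in the region where $F_1=-\half x^2$. Then choose $a$ with $\int c\,\dd a=1$. For a real number $K$, put
\[
P_K=\Psi_{KF_1,a}\circ\Psi_{F_2,c}.
\]
Applying the preceding result twice, we find
\begin{equation}
P_K^*\alpha-\alpha=\dd\chi+q\,\dd z,\qquad q=-K\,(F_1\circ\Psi_{F_2,c})\,a'-F_2\,c', \label{loop}
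\end{equation}
with $\chi$ compactly supported in $U$. Since $\int c'\dd z=0$, we have $\int q\,\dd z=K\bar q$, where $\bar q(x,y)$ does not depend on $K$. Near $S''$,
\[
\bar q=\half\int(x+c)^2\,\dd a=x+\text{const}.
\]
Thus $J(P_K)\sim K\bar q\,\dd z$. The horizontal part is trivial for every $K$.

\medskip\noindent{\it Step 3: Tilting the loop.}
Let $\lambda(x,y)$ be supported in $S''$, with $|\lambda|$ less than one third of the thickness of a slab. The shear $\Theta(x,y,z)=(x,y,z+\lambda)$ preserves both $\mu$ and $\alpha$. Place $P_K$ in the second slab. Then $\Theta^{-1}\circ P_K\circ\Theta$ is a relabeling with compact support in that slab, and pulling back (\ref{loop}) by $\Theta$ gives
\[
J(\Theta^{-1}\circ P_K\circ\Theta)\sim K\bar q\,(\dd z+\dd\lambda).
\]
In the third slab place a translate of $P_{-K}$, without tilt. The product of these two relabelings has
\[
J\sim K\bar q\,\dd\lambda\sim-K\lambda\,\dd\bar q=-K\lambda\,\dd x .
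\]
Take $\lambda=-\gamma_1/K$, with $K$ so large that the bound on $\lambda$ holds. This produces $\gamma_1\,\dd x$.

The same construction in the last two slabs, with $F_1=-\half y^2$ and $F_2=-x$ near $S''$, produces $\gamma_2\,\dd y$. The product $g$ of the five relabelings satisfies $J(g)\sim\gamma+f\,\dd z$.

Finally, keep $b,n,F_1,F_2,a,c,K$ fixed, and replace $\bar\beta$ by $\bar\beta+\tau\bar\eta$. The formulas depend smoothly on $\tau$. The two strict inequalities, on the derivative of $G$ and on $\lambda$, persist for small $|\tau|$. This gives the family $g^\tau$.
\end{proof}

\subsection{Global relabeling}

We can now prove Theorem~\ref{T2}. Take the boxes and the relabeling $e$ of Lemmas~\ref{L1} and \ref{L2}. In $Q_j$ the form $e^*u-\kappa^2\alpha$ is closed, and so equals $\dd\chi_j$ for some function $\chi_j$. For a relabeling $g_j$ with compact support in $Q_j$, we have
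\begin{equation}
g_j^*e^*u-e^*u=\kappa^2(g_j^*\alpha-\alpha)+\dd(\chi_j\circ g_j-\chi_j). \label{change}
\end{equation}
The function $\chi_j\circ g_j-\chi_j$ has compact support in $Q_j$. Hence the column integral of (\ref{change}) is $\sim\kappa^2J(g_j)$.

By Lemma~\ref{L3}(a), $e^*u\equiv\sum\beta_j$ with $\beta_j$ compactly supported in $Q'_j$. By Lemma~\ref{L4}, choose $g_j$ with $\kappa^2J(g_j)\sim-\bar\beta_j$, and put $g=e\circ g_1\circ\dots\circ g_m$. The supports of the $g_j$ are disjoint, so that
\[
g^*u\equiv\sum_j\big(\beta_j+g_j^*e^*u-e^*u\big).
\]
Each term of the sum is $\equiv0$ by Lemma~\ref{L3}(b). This proves (a).

For (b), let $\eta$ have compact support, and write $\eta\equiv\sum\eta_j$ as in Lemma~\ref{L3}(a). Take families $g_j^\tau$ with $\kappa^2J(g_j^\tau)\sim-\bar\beta_j+\tau\bar\eta_j$, and form $g^\tau$ as above. Let $Z$ be the velocity of $g^{-1}\circ g^\tau$ at $\tau=0$. It preserves $\mu$ and has compact support in the boxes. Differentiating (\ref{change}) at $\tau=0$ shows that the column integral of $\Ld_Z(g^*u)$ in $Q_j$ is $\sim\bar\eta_j$. Thus $\Ld_Z(g^*u)\equiv\eta$ by Lemma~\ref{L3}(b). \qed

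\section{Completeness of the variation}

\subsection{Representation of a one-form}

\begin{theorem}\label{T3}
Let $M$ be closed or equal to $E^3$, with any positive volume form $\mu$. Let $u$ be a compactly supported one-form such that $\dd u$ is not identically zero.

{\rm(a)} There are compactly supported $\phi,A,C$ with $u=\Rep(\phi,A,C)$.

{\rm(b)} If $M$ is closed, they can be chosen so that the linearization of $\Rep$ at $(\phi,A,C)$ is onto the space of all one-forms.

{\rm(c)} Let $i_W\mu=\dd u$, $i_X\mu=\dd A$ and $i_Y\mu=\dd C$. Then $W=[X,Y]$. In particular, every exact divergence-free field on a closed $M$ is a single bracket of two such fields.
\end{theorem}

\begin{proof}
We first choose a reference potential $A_*$. If $M$ is closed, let $N=M$ and let $A_*$ be a contact form, which exists by (A4). Then $\dd A_*$ has no zeros.

If $M=E^3$, let $N$ be a ball $r=|\bx|<r_0$ containing the support of $u$. We use the Hopf field, as in Kamchatnov (1982), with a cut-off profile. Take a smooth function $\vartheta(r)$ with $\vartheta=r$ near $0$, $\vartheta'>0$ for $r<r_0$, and $\vartheta=\pi$ for $r\ge r_0$. The smooth map
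\[
\bx\mapsto(\cos\vartheta,\ \sin\vartheta\;\bx/r)\in S^3
\]
is constant outside $N$, and takes $N$ diffeomorphically onto $S^3$ minus a point. Let $A_*$ be the pull-back of the standard contact form of $S^3$. It has compact support in $E^3$, and $\dd A_*\neq0$ in $N$. The lines of $\dd A_*$ in $N$ correspond to the Hopf great circles, one of them with a point removed. Each meets the compact set $\vartheta\le\pi/2$.

In both cases the field $X_*$ defined on $N$ by $i_{X_*}\mu=\dd A_*$ satisfies the assumptions of Theorem~\ref{T2}. Hence $g^*u=\Rep(\phi_*,A_*,C_*)$, where $g$ is extended by the identity and $\phi_*,C_*$ by zero outside $N$. The map $\Rep$ commutes with relabelings. Pushing the three potentials forward by $g$ gives (a).

For the same reason, $\Ld_Z(g^*u)$ is the variation of $\Rep$ caused by the variation $(\Ld_Z\phi_*,\Ld_ZA_*,\Ld_ZC_*)$. Theorem~\ref{T2}(b) thus says that the linearization at $(\phi_*,A_*,C_*)$ is onto, and this property is preserved by $g$. This gives (b).

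Lastly, $\dd u=\dd\,i_X\dd C=\Ld_X(i_Y\mu)=i_{[X,Y]}\mu$, which is (c). The zero field is trivially a bracket.
\end{proof}

\subsection{Initial potentials of a flow}

By \S4.1, Theorem~\ref{T1} follows once (\ref{vel}) is solved at $t_0$. The case of $E^3$ without a support condition was settled in \S4.2. The remaining cases are as follows.

\medskip\noindent{\it Closed domain.}
If $\dd\V\not\equiv0$, take $\psi=0$ and apply Theorem~\ref{T3} to $u=\V$. If $\dd\V=0$ and $s$ is not uniform, choose $\psi$ with $\dd s\wedge\dd\psi$ not identically zero, and apply it to $u=\V-s\,\dd\psi$. If $\dd\V=0$ and $s$ is uniform, take $\psi=0$, $A=C=0$ and $\dd\phi=\V$. Here $\phi$ is single-valued when $\V$ is exact, and otherwise we are in the exceptional case.

\medskip\noindent{\it Domain with a wall.}
Embed $M$ in its double, which is closed and oriented. Extend $\mu$ to a volume form there, and extend $\V$ to a one-form whose differential is nonzero somewhere. Apply Theorem~\ref{T3}, restrict the potentials to $M$, and take $\psi=0$.

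\medskip\noindent{\it Localized vorticity in $E^3$.}
By (A3), $\dd\V=\dd u$ for some $u$ with compact support, and $\V-u$ is exact. If $\dd u=0$, take $A=C=0$. Otherwise apply Theorem~\ref{T3} to $u$, and add the potential of $\V-u$ to $\phi$. Again take $\psi=0$.

\medskip
This completes the proof of Theorem~\ref{T1}. \qed

\section{Significance of $\Lambda_{AC}$}

\subsection{Source of helicity}

Consider a homentropic flow in a closed domain, and put $X=\bB/\rho$, $Y=\bOm/\rho$. Then $\bw=\rho\,Y\times X$ and $\bom=\rho\,[X,Y]$. The helicity is therefore
\[
H=\int_M\bom\cdot\bw\,\dd^3\bx=\int_M\rho^2\,[X,Y]\cdot(Y\times X)\,\dd^3\bx .
\]
By Frobenius' criterion, the integrand measures the failure of the planes spanned by the two gauge fields to be tangent to surfaces. If either field is everywhere parallel to $\bom$, then $H=0$. Thus a helical flow requires both gauge fields to be different from the vorticity.

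\subsection{Variations of the velocity}

Deser, Jackiw \& Polychronakos (2001) observed that substituting the Clebsch form into a functional can weaken its stationarity condition, because the potentials do not generate all variations of the field. For the potentials of Theorem~\ref{T3}(b) this does not occur. Every variation of $u$ comes from a variation of $(\phi,A,C)$. A functional of $u$ which is stationary with respect to the potentials is therefore stationary with respect to $u$.

\subsection{Necessity of the exception}

Let $M=\Sigma\times S^1$ with a product metric, where $\Sigma$ is a closed oriented surface of genus at least two. Consider the steady flow $\V=\dd\theta$ along the circle, with uniform $\rho$ and $s$. Suppose that (\ref{vel}) holds with single-valued potentials. Then the circle-valued function $\theta-\phi-s\psi$ has the differential $i_Xi_Y\mu$.

On a regular level surface of this function, $X$ and $Y$ are tangent and independent. Each component of the surface is thus a torus. The surface is homologous to $\Sigma\times\{\text{point}\}$, so its projection onto $\Sigma$ has degree one. This is impossible, since every map from a torus to $\Sigma$ has degree zero. Hence the exception in Theorem~\ref{T1}(ii) cannot be dropped in general, nor can the condition on $\dd u$ in Theorem~\ref{T3}(a).

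\subsection{Linked vortex lines (an example)}

On the unit sphere $S^3$, take the invariant orthonormal coframe with $\dd\sigma_1=2\sigma_2\wedge\sigma_3$ and its cyclic permutations. Let $\xi_1,\xi_2,\xi_3$ be the dual frame, and $\mu=\sigma_1\wedge\sigma_2\wedge\sigma_3$. With $\rho=1$ and uniform $s$, the field $\bv=\xi_3$ is a steady flow. Any two of its vortex lines are linked, and its helicity is $\int\sigma_3\wedge\dd\sigma_3=4\pi^2$. Put
\[
A=\half(\cos2t\;\sigma_1+\sin2t\;\sigma_2),\qquad
C=\half(\sin2t\;\sigma_1-\cos2t\;\sigma_2),
\]
\[
\psi=-Tt,\qquad \phi=(\half-h+sT)\,t .
\]
From $\Ld_{\bv}\sigma_1=-2\sigma_2$ and $\Ld_{\bv}\sigma_2=2\sigma_1$ we obtain $\DD A=\DD C=0$. Moreover $X=\cos2t\;\xi_1+\sin2t\;\xi_2$ and $i_X\dd C=\sigma_3=\V$. Thus these fields form an extremal. The two gauge fields rotate in the plane normal to the vorticity.

\section{Summary and discussion}

The Lagrangian $\Lambda_A$ of Kambe (2008) becomes equivalent to the equations of an ideal fluid when the vorticity in it is replaced by an independent gauge field. The extremals are then solutions of the equations of continuity, entropy and motion. Conversely, all smooth flows are extremals, including baroclinic flows and flows with arbitrary helicity or vorticity zeros. This holds in a periodic box, in a container with walls, on any closed oriented three-manifold and in the whole space. Localized vorticity is described by localized gauge potentials.

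The reason is the freedom of relabeling. One of the gauge fields may be chosen in advance as any field without zeros on a closed manifold that has a vector potential. A suitable rearrangement of the particles then removes every obstruction to the existence of the other. The same construction shows that one bracket suffices in the Lie algebra of exact divergence-free fields in three dimensions, where the explicit bound known to us was 48.

The results concern smooth flows, and shocks are not treated. The potentials are not unique, and the construction gives no useful bound on their size. At a wall, the variations are taken to vanish and no boundary condition is imposed on the potentials.

\appendix
\section*{Appendix: Background of the theory}

The following standard results are used.

\medskip\noindent(A1) {\it Disc theorem} (Palais 1960; Hirsch 1976, Ch.~8). Two orientation-preserving embeddings of a closed $n$-ball into a connected oriented $n$-manifold without boundary differ by a compactly supported diffeomorphism. For $n=3$ the same holds for a finite disjoint union of closed balls. One treats the balls in turn, each in the complement of those already placed, which is connected.

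\medskip\noindent(A2) {\it Moser's theorem} (Moser 1965). Let $\mu$ and $\mu'$ be positive volume forms on a connected oriented manifold without boundary, such that $\mu'-\mu$ has compact support and zero integral. Then $e'^*\mu'=\mu$ for a compactly supported diffeomorphism $e'$. Indeed $\mu'-\mu=\dd\eta$ with $\eta$ compactly supported, and $e'$ is the time-one map of the field $Z_\tau$ defined by $i_{Z_\tau}(\mu+\tau\,\dd\eta)=-\eta$.

\medskip\noindent(A3) {\it Poincar\'e lemma with compact support} (Bott \& Tu 1982, \S4). On a manifold diffeomorphic to $\mathbb{R}^n$, a compactly supported closed $k$-form with $0<k<n$ is the differential of a compactly supported form.

\medskip\noindent(A4) {\it Contact forms} (Martinet 1971). Every closed oriented three-manifold has a one-form $A$ such that $A\wedge\dd A$ has no zeros. On the periodic box one can take $A=\cos z\,\dd x+\sin z\,\dd y$.

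\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}\small
\item Bott, R., Tu, L.W., 1982. {\it Differential Forms in Algebraic Topology}. Springer.
\item Bretherton, F.P., 1970. A note on Hamilton's principle for perfect fluids. J. Fluid Mech. 44, 19--31.
\item Clebsch, A., 1859. \"Uber die Integration der hydrodynamischen Gleichungen. J. Reine Angew. Math. 56, 1--10.
\item Deser, S., Jackiw, R., Polychronakos, A.P., 2001. Clebsch (string) parameterization of 3-vectors and their actions. Phys. Lett. A 279, 151. arXiv:physics/0006056.
\item Fukagawa, H., Fujitani, Y., 2010. Clebsch potentials in the variational principle for a perfect fluid. Prog. Theor. Phys. 124, 517. arXiv:1007.3093.
\item Graham, C.R., Henyey, F.S., 2000. Clebsch representation near points where the vorticity vanishes. Phys. Fluids 12, 744--746.
\item Hirsch, M.W., 1976. {\it Differential Topology}. Springer.
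\item Janssens, B., Ryvkin, L., Vizman, C., 2024. Universal central extension of the Lie algebra of exact divergence-free vector fields. arXiv:2409.05182.
\item Kambe, T., 2008. Variational formulation of ideal fluid flows according to gauge principle. Fluid Dyn. Res. 40, 399--426.
\item Kambe, T., 2013. A new representation of rotational flow fields satisfying Euler's equation of an ideal compressible fluid. Fluid Dyn. Res. 45, 015505.
\item Kamchatnov, A.M., 1982. Topological solitons in magnetohydrodynamics. Sov. Phys. JETP 55, 69--73.
\item Kats, A.V., 2004. Canonical description of ideal magnetohydrodynamic flows and integrals of motion. Phys. Rev. E 69, 046303. arXiv:physics/0406059.
\item Lichnerowicz, A., 1974. Alg\`ebre de Lie des automorphismes infinit\'esimaux d'une structure unimodulaire. Ann. Inst. Fourier 24, 219--266.
\item Lin, C.C., 1963. Hydrodynamics of helium II. In: Proc. Int. School of Physics ``Enrico Fermi'' XXI. Academic Press, p.~93.
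\item Martinet, J., 1971. Formes de contact sur les vari\'et\'es de dimension 3. Lecture Notes in Math. 209, 142--163.
\item Moser, J., 1965. On the volume elements on a manifold. Trans. Amer. Math. Soc. 120, 286--294.
\item Palais, R.S., 1960. Extending diffeomorphisms. Proc. Amer. Math. Soc. 11, 274--277.
\item Seliger, R.L., Whitham, G.B., 1968. Variational principles in continuum mechanics. Proc. R. Soc. Lond. A 305, 1--25.
\item Shoda, K., 1936. Einige S\"atze \"uber Matrizen. Japan. J. Math. 13, 361--365.
\item Vladimirov, V.A., Moffatt, H.K., 1995. On general transformations and variational principles for the magnetohydrodynamics of ideal fluids. Part 1. J. Fluid Mech. 283, 125--139.
\item Wilson, F.W., 1966. On the minimal sets of non-singular vector fields. Ann. of Math. 84, 529--536.
\item Yoshida, Z., 2009. Clebsch parameterization: basic properties and remarks on its applications. J. Math. Phys. 50, 113101.
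\item Zakharov, V.E., Kuznetsov, E.A., 1970. Variational principle and canonical variables in magnetohydrodynamics. Dokl. Akad. Nauk SSSR 194, 1288.
\item Zeng, Z., 2026. Single Lie brackets on closed manifolds. arXiv:2609.05958.
\end{list}

\end{document}
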